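\documentclass[a4paper,10pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zl}{\Z_{\ell}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Tbf}{\mathbf{T}}
\newcommand{\Ubf}{\mathbf{U}}
\newcommand{\Frob}{\mathrm{F}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\St}{\mathrm{St}}
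\newcommand{\IH}{\mathrm{IH}}
\newcommand{\uH}{\underline{H}}
\newcommand{\us}{\underline{s}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\trr}{\widetilde{r}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hpi}{\widehat{\pi}}

\title{The Dudas--Malle conjecture up to bounded torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.} Dudas and Malle predict that, at good primes $\ell$, each Frobenius eigenspace in the Alvis--Curtis dual of the intersection cohomology of a Deligne--Lusztig variety is the unipotent part of a projective character. Eteve proved this for large $\ell$. We prove a theorem which holds at every good prime and contains his. The virtual projective character in question is always a true character. For groups with connected centre it is afforded by a lattice which is projective up to an integer $N_w$ independent of $q$ and $\ell$. This gives the conjecture at all good primes for smooth varieties and, when the centre is connected, for blocks with large cyclic defect group. It also gives an effective bound on $\ell$ in terms of the length of $w$ alone. We prove a corrected statement at all primes, and show that the original one can fail at a bad prime. The full conjecture remains open.

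\tableofcontents

\section{Introduction}

Let $\Gbf$ be a connected reductive group over $\overline{\mathbb{F}}_p$ with a Steinberg endomorphism $\Frob$, and put $G=\Gbf^{\Frob}$. Choose an $\Frob$-stable Borel subgroup $\Bbf=\Tbf\Ubf$ with $\Frob$-stable maximal torus $\Tbf$, and let $W$ be the Weyl group. Let $\ell\neq p$ be a prime and write $(K,\Lambda,k)=(\overline{\Q}_{\ell},\overline{\Z}_{\ell},\overline{\mathbb{F}}_{\ell})$. We do two things.
\begin{enumerate}
\item We extend the main theorem of \cite{Et24b} from large primes to all good primes. At the new primes, projectivity is obtained up to torsion bounded in terms of $W$.
\item We determine what survives at an arbitrary prime.
\end{enumerate}

\subsection{The conjecture of Dudas--Malle}

\subsubsection{The characters $Q_w$}

Let $\Frob_0$ be the first power of $\Frob$ which is a split Frobenius, say over $\mathbb{F}_{q_0}$. Suppose that a $KG$-module $V$ has an automorphism with eigenvalues in $\Lambda^{\times}$. For $\lambda\in k^{\times}$, let $V[\lambda]$ be the sum of the generalized eigenspaces for the eigenvalues lifting $\lambda$. We record all of these in the element
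$$[V]=\sum_{\lambda}V[\lambda]\cdot\lambda\in R(G)[k^{\times}],$$
where $R(G)$ is the ring of virtual characters. For any $x\in R(G)[k^{\times}]$ we write $x[\lambda]$ for the coefficient of $\lambda$. We call $x$ \emph{projective} if every $x[\lambda]$ is the character of a projective $\Lambda G$-module. Let $\nu\in k^{\times}$ be the reduction of a fixed square root of $q_0$.

Let $X(y)$ be the Deligne--Lusztig variety of $y\in W$, of dimension the length $|y|$. Using the action of $\Frob_0$, set
$$r_y=(-1)^{|y|}\nu^{-|y|}\sum_i(-1)^i[H^i_c(X(y),K)].$$
Let $d$ be Alvis--Curtis duality and let $\uH_w=\sum_y h_{y,w}(v)H_y$ be the Kazhdan--Lusztig basis. The object of the conjecture is
\begin{equation}\label{eq:Q}
Q_w:=\nu^{-|w|}\sum_{i=0}^{2|w|}(-1)^i\,d[\IH^i(\overline{X(w)},K)]=\sum_{y\leq w}h_{y,w}(\nu)\,r_y .
\end{equation}
The second equality comes from the work of Lusztig \cite{Lu84}; see \cite[\S2.3]{DM14} and \cite[Corollaries 4.1.4 and 4.2.4]{Et24b}. Our normalization absorbs the global sign of \cite{DM14}.

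\begin{conjecture}[{\cite[\S2.3]{DM14}}]\label{conj}
Suppose that $\ell$ is good for $\Gbf$ and prime to $|(Z(\Gbf)/Z(\Gbf)^{\circ})^{\Frob}|$. Then each $Q_w[\lambda]$ is the unipotent part of a projective character.
\end{conjecture}

There is a natural candidate for this projective character. Let $S_y$ be the Sylow $\ell$-subgroup of $\Tbf^{y\Frob}$. Choose an $\Frob_0$-fixed lift $\dot y$ of $y$. Let $Y_y\to X(y)$ be the $S_y$-torsor obtained by dividing the variety $Y(\dot y)$ by the $\ell'$-part of $\Tbf^{y\Frob}$. Define $\trr_y$ like $r_y$, with $Y_y$ in place of $X(y)$, and put
$$\tQ_w=\sum_{y\leq w}h_{y,w}(\nu)\,\trr_y .$$
The complex $\mathrm{R}\Gamma_c(Y_y,\Lambda)$ is perfect over $\Lambda G$, and the nontrivial characters of $S_y$ contribute no unipotent constituent to its cohomology \cite{DL76,BoR03}. So $\tQ_w[\lambda]$ is a \emph{virtual} projective character with unipotent part $Q_w[\lambda]$. Under the hypothesis of Conjecture \ref{conj}, the unipotent characters form a basic set for the unipotent blocks \cite{GH91,Ge93}. The conjecture therefore says that $\tQ_w$ is projective.

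\subsubsection{Previous results}

Dudas and Malle checked their conjecture on many known decomposition matrices, including the blocks of exceptional groups with cyclic defect. Eteve \cite{Et24b} and Zhu \cite{Zh25} showed that tilting sheaves give rise to projective $\Lambda G$-modules. From this Eteve deduced the conjecture when the $\ell$-canonical basis of $W$ equals the Kazhdan--Lusztig basis \cite[Theorem 4.3.1]{Et24b}, hence for $\ell$ beyond an unspecified bound. That hypothesis excludes primes which are exponentially large in the rank, and for a fixed $\ell$ it fails in all large ranks \cite{Wi17}.

\subsection{Main results}

\subsubsection{Good primes}

In Definition \ref{def:N} we attach to $w\in W$ an integer $N_w\geq1$. It depends only on $w$ and the root system.

\begin{thm}\label{thm:main}
Let $\ell\neq p$ be any good prime, let $w\in W$ and let $\lambda\in k^{\times}$.
\begin{enumerate}
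\item The virtual character $\tQ_w[\lambda]$ is a true character. Thus $Q_w[\lambda]$ is the unipotent part of a character which vanishes on all $\ell$-singular elements.
\item If $\Gbf$ has connected centre, then $\tQ_w[\lambda]$ is afforded by a $\Lambda G$-lattice $L$ such that $N_w\cdot\mathrm{id}_L$ factors through a projective module.
\item If $\ell\nmid N_w$, then $\tQ_w[\lambda]$ is a projective character.
\item We have $\ell\nmid N_w$ whenever the $\ell$-canonical basis element ${}^{\ell}\uH_w$ equals $\uH_w$. Moreover $N_w\leq\exp\exp(c|w|)$ for an effective absolute constant $c$.
\end{enumerate}
\end{thm}

Parts (3) and (4) recover the theorem of \cite{Et24b}, with a hypothesis on the single element $w$ and with a bound which is uniform in $\Gbf$. In particular, \emph{Conjecture \ref{conj} holds at all good primes when $\overline{X(w)}$ is smooth}. Parts (1) and (2) need no hypothesis on torsion.

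Every lattice satisfies (2) with $|G|$ in place of $N_w$. The point is that $N_w$ stays fixed while the $\ell$-part of $|G|$ grows. This forces positivity of multiplicities, even at the primes dividing $N_w$.

\begin{corol}\label{cor:lift}
Suppose that $\Gbf$ has connected centre. There is an integer $M$, depending only on the root system, such that the following hold for all $\Frob$, all good $\ell\neq p$, and all $w$ and $\lambda$.
\begin{enumerate}
\item Let $D$ be a simple $kG$-module which lifts to a representation on a free $\Lambda/\ell^a$-module, where $\ell^a>M$. Then the projective cover of $D$ has a nonnegative coefficient in $\tQ_w[\lambda]$.
\item The component of $\tQ_w[\lambda]$ in a block whose defect group is cyclic of order $>M$ is a projective character.
\end{enumerate}
\end{corol}

\subsubsection{Arbitrary primes}

Theorem \ref{thm:main}(1) and the conclusion of Conjecture \ref{conj} are both false for $\mathrm{Sp}_4(q)$ at $\ell=2$ (Proposition \ref{prop:Sp4}). The following holds without any restriction. Let $T_w$ and $T_w^K$ be the indecomposable tilting sheaves over $\Lambda$ and over $K$, recalled in \S\ref{sec:recall}.

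\begin{thm}\label{thm:all}
Let $\ell\neq p$ be any prime.
\begin{enumerate}
\item For $w\in W$ there are elements $n_{x,w}\in\N[k^{\times}]$ such that $\tQ_w+\sum_{x<w}n_{x,w}\tQ_x$ is projective. The sum of the coefficients of $n_{x,w}$ is the multiplicity of $T_x^K$ in $T_w\otimes K$.
\item Let $\overline{X}(\us)$ be the smooth projective Deligne--Lusztig variety attached to a word $\us$ in the simple reflections. For every $\lambda$, the character $\sum_i(-1)^i d\big(H^i(\overline{X}(\us),K)[\lambda]\big)$ is the unipotent part of a projective character.
\end{enumerate}
\end{thm}

If one forgets the eigenvalues of Frobenius, part (1) is already contained in \cite{Et24b}.

\subsubsection{The method}

A Bott--Samelson tilting sheaf gives a projective module $P$, and we want to cut $\tQ_w$ out of $P\otimes K$. Doing this for the unipotent part is easy. We must do it at all characters of the groups $S_y$ at once, with bounded denominators, and compatibly with Frobenius.

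For this we use a $W$-equivariant substitute for the logarithm on the formal dual torus. It turns graded Soergel bimodules into the multiplicative ones which describe tilting sheaves. Such maps were used over fields of good characteristic by Achar and Riche \cite{AR16}. Our map does not linearize Frobenius. However, Frobenius belongs to an action of $\Zl^{\times}$, which is also exploited in \cite{Et26}, and the map does linearize the subgroup $\mu_{\ell-1}$. This subgroup is all that the eigenvalues modulo $\ell$ can see.

\subsubsection{What is not proved}

We do not prove or disprove Conjecture \ref{conj} in full. When $\ell$ divides $N_w$, our results leave room for a negative coefficient at a simple module which does not lift far enough. For $\mathrm{GL}_n$ the conjecture would follow from an open conjecture of Haiman, see \S\ref{sec:GL}.

\subsection{Notation and conventions}\label{sec:notation}

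The Hecke algebra is normalized by $\uH_s=H_s+v$. The coefficient of $H_y$ in $\uH_{s_1}\cdots\uH_{s_r}$ then lies in $v^{r-|y|}\N[v^{\pm2}]$. We extend scalars to $\Z[k^{\times}]$ by $v\mapsto\nu$. The notation $[V]$ is also used for vector spaces with an automorphism, and then $[V]\in\N[k^{\times}]$. All modules of finite rank over $\Lambda$ or $K$ descend to a finite extension of $\Zl$ or $\Q_{\ell}$, and limits are taken there.

Let $\Phi$ be an automorphism of a finite-dimensional $K$-vector space $V$ with eigenvalues in $\Lambda^{\times}$. We put
$$\Phi'=\lim_{n\to\infty}\Phi^{\ell^{n!}}.$$
This operator has finite order prime to $\ell$. It acts on $V[\lambda]$ by the Teichm\"uller lift of $\lambda$. In particular, $\Phi$ and $\Phi'$ define the same element $[V]$, and a $\Phi$-stable lattice is the direct sum of its intersections with the $V[\lambda]$.

\section{Weil structures on tilting sheaves}

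In this section $\ell\neq p$ is arbitrary.

\subsection{Tilting sheaves and tilting representations}\label{sec:recall}

Consider the unipotent block of the category of $\Lambda$-sheaves on $(\Ubf\backslash\Gbf/\Ubf)/\mathrm{Ad}_{\Frob}\Tbf$. Let $j_y$ be the inclusion of the Bruhat stratum of $y$, and let $\ch$ be the functor to complexes of $G$-modules of \cite[\S3.1]{Et24b}. We collect what we need from \cite[Theorems 2.3.2, 3.1.1, 3.2.4 and Lemmas 2.3.5, 2.4.6, 2.5.5]{Et24b}.

\begin{thm}[\cite{Et24b}]\label{thm:recall}
\begin{enumerate}
\item A tilting sheaf $T$ in this block has $j_y^*T=E_y(T)[|y|]$ with $E_y(T)$ free of finite rank over $\Lambda S_y$. Tilting sheaves form a Krull--Schmidt category. For each $w$ there is a unique indecomposable one, $T_w$, supported on the closure of the stratum of $w$ and with $E_w(T_w)=\Lambda S_w$.
\item For a free $\Lambda S_y$-module $E$ of finite rank, $\ch(j_{y,!}E[|y|])=\mathrm{R}\Gamma_c(Y_y,\Lambda)\otimes_{\Lambda S_y}E[|y|]$. If $T$ is tilting, $\ch(T)$ is a projective $\Lambda G$-module of finite rank placed in degree $0$.
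\item The unipotent summand $T^u$ of $T\otimes K$ is tilting, with stalks $V_y(T^u)=E_y(T)\otimes_{\Lambda S_y}K$. It is a sum of indecomposable tilting sheaves $T_x^K$, $x\in W$. Each $T_x^K$ has a Weil structure for which $[V_y(T_x^K)]=\nu^{-|y|}h_{y,x}(\nu)$.
\end{enumerate}
\end{thm}

Here a Weil structure on $T$ is an isomorphism $\phi:\Frob_0^*T\to T$. It induces a $G$-linear automorphism $\Phi$ of $\ch(T)$. It also induces automorphisms $\phi_y$ of the $E_y(T)$, semilinear for the action of Frobenius on $S_y$. That action is the power map with exponent $q_0^{\pm1}$; the sign is a matter of convention and plays no role. The isomorphism in (2) comes from base change, so it respects Frobenius once we discard a global Tate twist. We abbreviate $V_y(T^u)$ to $V_y(T)$ and set
$$c(T,\phi)=\sum_y\nu^{|y|}[V_y(T)]\,H_y .$$

\subsection{Characters}

\begin{defi}
Let $E$ be a finite-dimensional $KS_y$-module with an automorphism of finite order prime to $\ell$, semilinear for the $\ell'$-part of the action of Frobenius on $S_y$. Let $E_1$ be its component for the trivial character. We call $E$ \emph{split} if $E\simeq KS_y\otimes E_1$ compatibly with the automorphisms.
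\end{defi}

Let $m$ be the order of $q_0$ in $k^{\times}$.

\begin{lem}\label{lem:split}
\begin{enumerate}
\item If $(T,\phi)$ is a tilting sheaf over $\Lambda$ with a Weil structure, then $(E_y(T)\otimes K,\phi_y')$ is split.
\item Suppose that all characters of $S_y$ have the same multiplicity in $E$, and that the $m$-th power of the automorphism of $E$ is a scalar. Then $E$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), let $V=E_y(T)\otimes_{\Lambda S_y}\Lambda$. As $\phi_y'$ has order prime to $\ell$, the projection $E_y(T)\to V$ has a $\Lambda$-linear equivariant section. The ring $\Lambda S_y$ is local, so the resulting map $\Lambda S_y\otimes V\to E_y(T)$ is an isomorphism by Nakayama's lemma.

For (2), the $\ell'$-part of Frobenius acts on $S_y$ by raising to the power of a root of unity of order $m$ in $\Zl^{\times}$. Every nontrivial character of $S_y$ therefore has an orbit of size exactly $m$. The part of $E$ lying over such an orbit is determined by its dimension and by the scalar in the statement. These data are the same for $E$ and for $KS_y\otimes E_1$, and so are the components for the trivial character.
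\end{proof}

\begin{prop}\label{prop:char}
Let $(T,\phi)$ be a tilting sheaf over $\Lambda$ with a Weil structure. Let $\pi\in\End(T)\otimes K$ be an idempotent which commutes with $\Phi'$ and with all the $\phi_y'$. Suppose that each $\pi(E_y(T)\otimes K)$ is split. Then, with respect to the operators $\Phi'$ and $\phi'_y$,
$$[\pi(\ch(T)\otimes K)]=\sum_y\nu^{|y|}[\pi V_y(T)]\,\trr_y .$$
In particular, $[\ch(T)\otimes K]$ is the image of $c(T,\phi)$ under the linear map $H_y\mapsto\trr_y$.
\end{prop}

\begin{proof}
The stratification gives a filtration of $T$ which is stable under $\phi$ and under all endomorphisms. By Theorem \ref{thm:recall}(2), for $g\in G$ and $j\geq0$ we get
$$\tr(g\pi\Phi^j)=\sum_{y,i}(-1)^{i+|y|}\tr\big(g\Frob_0^j\otimes\pi\phi_y^j\ \big|\ H^i_c(Y_y,K)\otimes_{\Lambda S_y}E_y(T)\big).$$
Replace $j$ by $j\ell^{n!}$ and let $n$ grow. This gives the same identity for $\Phi'$, $\Frob_0'$ and $\phi_y'$. By splitness,
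$$H^i_c(Y_y,K)\otimes_{KS_y}\pi(E_y(T)\otimes K)\simeq H^i_c(Y_y,K)\otimes_K\pi V_y(T),$$
compatibly with these operators. The formula follows. The last assertion is the case $\pi=1$, which is allowed by Lemma \ref{lem:split}(1).
\end{proof}

A Weil structure need not preserve a decomposition of $T^u$ into indecomposables. The next lemma shows that this does not affect the eigenvalues.

\begin{lem}\label{lem:radical}
Let $(T,\phi)$ be as above. There are vector spaces $M_x$ with automorphisms, of dimension the multiplicity of $T_x^K$ in $T^u$, such that
$$c(T,\phi)=\sum_x[M_x]\,\uH_x .$$
Suppose that $\pi\in\End(T^u)$ is an idempotent whose image is a sum of copies of $T_w^K$ and whose kernel has no such summand. Then for all $j\geq 0$ the trace of $\pi\phi_y^j$ on $V_y(T)$ is the trace of the $j$-th power of the automorphism of $M_w\otimes V_y(T_w^K)$.
\end{lem}

\begin{proof}
Put $T_0=\bigoplus_xT_x^K$ and $A=\End(T_0)$. Let $J$ be the radical of $A$ and let $1_x\in A$ be the projection onto $T_x^K$. The Weil structures of Theorem \ref{thm:recall}(3) give an automorphism of $A$ which fixes each $1_x$. The right $A$-module $\mathcal{M}=\Hom(T_0,T^u)$ is projective, and
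$$V_y(T)=\mathcal{M}\otimes_AV_y(T_0)$$
compatibly with Frobenius. Filter $V_y(T_0)$ by the powers of $J$. This gives a filtration of $V_y(T)$, stable under $\phi_y$ and $\End(T^u)$, with associated graded
$$\bigoplus_xM_x\otimes\mathrm{gr}\,V_y(T_x^K),\qquad M_x=(\mathcal{M}/\mathcal{M}J)1_x .$$
Taking $y=x$ shows that the eigenvalues on $M_x$ are units. The idempotent $\pi$ acts by $1$ on $M_w$ and by $0$ on the other $M_x$. Both claims follow.
\end{proof}

\subsection{Bott--Samelson sheaves}\label{sec:BS}

Let $Y=X_*(\Tbf)$ and let $\hR$ be the completion of $\Zl[Y]$ at its augmentation ideal. We use the monoidal category of unipotent free monodromic tilting $\Zl$-sheaves on $\Ubf\backslash\Gbf/\Ubf$, see \cite{BY13,BR22,Et24a}. The restriction of such a sheaf $\hT$ to the stratum of $y$ is given by a free $\hR$-module $\hE_y(\hT)$ of finite rank.

Let $\mathfrak{p}_!$ be the shifted direct image to the quotient by $\mathrm{Ad}_{\Frob}\Tbf$. By \cite[Lemma 2.2.1]{Et24b}, $\mathfrak{p}_!\hT$ is tilting, and its stalks are functorially
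\begin{equation}\label{eq:stalk}
\hE_y(\hT)\otimes_{\hR}\Zl S_y ,
\end{equation}
up to a Tate twist independent of $y$. For a simple reflection $s$, let $\hT_s$ be the indecomposable sheaf attached to $s$. For a word $\us=(s_1,\dots,s_r)$ put
$$\hT_{\us}=\hT_{s_1}*\dots*\hT_{s_r},\qquad T_{\us}=\mathfrak{p}_!\hT_{\us}\otimes\Lambda .$$
Since $\Frob_0^*\hT_s\simeq\hT_s$, each $\hT_s$ has a Weil structure over $\Zl$.

\begin{lem}\label{lem:BS}
Choose any Weil structures on the $\hT_{s_i}$. After multiplication by a unit of $\Lambda$, the induced Weil structure $\phi$ on $T_{\us}$ satisfies $c(T_{\us},\phi)=\uH_{s_1}\cdots\uH_{s_r}$.
\end{lem}

\begin{proof}
We work up to factors in $k^{\times}$. For $r=1$ the claim is Lemma \ref{lem:radical}, because $T_{(s)}^u\simeq T_s^K$.

In general, by \eqref{eq:stalk}, the spaces $V_y(T_{\us})$ are the stalks of the direct image of $\hT_{\us}$ on $\Ubf\backslash\Gbf/\Bbf$, with coefficients extended to $K$. So $c(T_{\us},\phi)$ is the class of that Weil sheaf, with eigenvalues reduced modulo $\ell$. The sheaf $\hT_s$ has a Frobenius-stable filtration whose graded pieces are the free monodromic standard sheaves of $s$ and of $1$. With their usual Weil structures, these act on the Grothendieck group of Weil sheaves on $\Ubf\backslash\Gbf/\Bbf$ by $H_s$ and by $1$ \cite{BY13}. Any other Weil structure on a standard sheaf differs from the usual one by a unit of $\hR$. Monodromy is unipotent, so this unit multiplies all eigenvalues by its constant term. Hence convolution with $\hT_s$ multiplies classes by the class of $\hT_s$, and we conclude by induction on $r$.
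\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By uniqueness, $\Frob_0^*T_w\simeq T_w$ over $\Lambda$. Choose such an isomorphism and scale it so that $[M_w]=1$ in Lemma \ref{lem:radical}. Put $n_{x,w}=[M_x]$. Proposition \ref{prop:char} gives
$$[\ch(T_w)\otimes K]=\tQ_w+\sum_{x<w}n_{x,w}\tQ_x .$$
Each $\ch(T_w)[\lambda]$ is a summand of the projective module $\ch(T_w)$. This proves (1).

For (2), write $\uH_{s_1}\cdots\uH_{s_r}=\sum_xb_x(v)\uH_x$. By Lemma \ref{lem:BS} and the same argument, $\sum_xb_x(\nu)\tQ_x$ is projective. The variety $\overline{X}(\us)$ is the pullback of a Bott--Samelson variety along the smooth map $\Gbf/\Bbf\to\Bbf\backslash\Gbf/\Bbf$, $g\mapsto g^{-1}\Frob(g)$. By the decomposition theorem and \eqref{eq:Q}, the unipotent part $\sum_xb_x(\nu)Q_x$ equals $\nu^{-r}\sum_i(-1)^id[H^i(\overline{X}(\us),K)]$.
\end{proof}

\begin{rque}
In \cite[\S4.3]{Et24b} the Weil structure is chosen after inverting $\ell$. Here it is integral from the start, so it automatically preserves the projective lattice. Lemma \ref{lem:radical} replaces the comparison with the mixed structure.
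\end{rque}

\section{Soergel bimodules at good primes}

In this section $\ell$ is good for $\Gbf$.

\subsection{The integers $N_w$}

We define a faithful $W$-lattice $\mathfrak{h}$, with an element $a_s$ for each simple reflection. It is a direct sum over the irreducible components of the root system.
\begin{enumerate}
\item A component of type $A_{n-1}$ contributes the permutation lattice $\bigoplus_{i=1}^n\Z x_i$, with $a_{s_i}=x_i-x_{i+1}$.
\item Any other component contributes its coroot lattice, with $a_s=\alpha_s^{\vee}$.
\end{enumerate}
Let $R=\mathrm{Sym}(\mathfrak{h}\otimes\Zl)$, with $\mathfrak{h}$ in degree one, and let $\partial_sf=(f-sf)/a_s$. There is an element $\delta_s$ of degree one with $\partial_s\delta_s=1$: take $x_i$ in the first case and $a_s/2$ in the second. Then $R$ is free over $R^s$ with basis $1,\delta_s$.

Fix a reduced word $\us=(s_1,\dots,s_r)$ for $w$ and put
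$$B=R\otimes_{R^{s_1}}R\otimes\dots\otimes_{R^{s_r}}R .$$
After inverting the $W$-conjugates of the $a_s$, the ring $B$ becomes a product of $2^r$ copies of the localized ring $R$, indexed by the subwords of $\us$. Let $B^{(y)}$ be the sum of the copies whose subword has product $y$. On $B^{(y)}$ the left and right actions of $R$ differ by $y$. As $\mathfrak{h}$ is faithful, every bimodule endomorphism preserves $B^{(y)}$.

Call \emph{projector} a primitive idempotent in the algebra of degree zero bimodule endomorphisms of $B[\frac1\ell]$ which fixes $1\otimes\dots\otimes1$. By Soergel's theorem \cite{So92}, a projector has rank $h_{y,w}(1)$ on $B^{(y)}$.

\begin{defi}\label{def:N}
For each good prime $\ell$, let $e_{\ell}\geq0$ be minimal such that $\ell^{e_{\ell}}\pi$ preserves $B$, for some reduced word for $w$ and some projector $\pi$. We put $N_w=\prod_{\ell}\ell^{e_{\ell}}$.
\end{defi}

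The following lemma is part (4) of Theorem \ref{thm:main}. The bound is crude, and is of the same nature as the one found by Fiebig for Lusztig's character formula \cite{Fi12}.

\begin{lem}\label{lem:N}
If ${}^{\ell}\uH_w=\uH_w$, then $e_{\ell}=0$. The product defining $N_w$ is finite and at most $\exp\exp(c|w|)$, for an effective absolute constant $c$.
\end{lem}

\begin{proof}
Roots and coroots of a component differ, after identification by an invariant form, by factors involving only bad primes. So $\mathfrak{h}\otimes\Zl$ is the $\ell$-adic character lattice of a product of general linear groups and adjoint groups with the same flag variety as $\Gbf$. The bimodule $B$ is then the equivariant cohomology of the Bott--Samelson variety of $\us$. The direct image of the constant sheaf from that variety contains the indecomposable parity $\Zl$-sheaf of $w$ as a summand, and this summand has character ${}^{\ell}\uH_w$ \cite{JMW14}. If this character is $\uH_w$, the corresponding idempotent of $B$ is a projector.

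We turn to the bound, and may assume $r\geq1$. Let $u_j\in B$ be the difference of the two copies of $\delta_{s_j}$ placed to the left and to the right of the $j$-th tensor sign. As a right $R$-module, $B$ is free on the squarefree monomials in the $u_j$, and
$$u_j^2=-u_j\Big(a_{s_j}+\sum_{i>j}\partial_{s_i}(a_{s_j})u_i\Big).$$
The left action of $x\in\mathfrak{h}$ is multiplication by $x+\sum_s\partial_s(x)U_s$, where $U_s=\sum_{s_j=s}u_j$. So a right-linear endomorphism of $B$ is a bimodule map exactly when it commutes with all the $U_s$.

These formulas define a form $B^0$ of $B$ over the ring $\Z[a_s: s\text{ occurs in }\us]$, which does not depend on $\ell$. Let $\mathcal{E}$ be the ring of degree zero endomorphisms of $B^0$ commuting with the $U_s$. Let $\epsilon:\mathcal{E}_{\Q}\to\Q$ be the character given by the action on $1$. By flat base change, the degree zero endomorphism algebra of $B[\frac1\ell]$ is an extension of $\mathcal{E}\otimes\Q_{\ell}$ by a nilpotent ideal. Hence a primitive idempotent $\pi_0\in\mathcal{E}_{\Q}$ with $\epsilon(\pi_0)=1$ is a projector for every $\ell$.

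An element of $\mathcal{E}$ is a square matrix of size $n=2^r$ whose entries are homogeneous polynomials of degree at most $r$ in at most $r$ variables. By the quadratic relations, the matrices of the $u_j$ have coefficients of absolute value at most $4^r$. Thus $\mathcal{E}_{\Q}$ is defined by linear equations in at most $16^r$ unknowns, with integer coefficients of size $\exp O(r)$. By Cramer's rule it has a basis in $\mathcal{E}$ with coefficients of size $\exp\exp O(r)$.

The kernel of the trace form on $\mathcal{E}_{\Q}$ is the radical of $\mathcal{E}_{\Q}$. So the orthogonal of $\ker\epsilon$ is $\Q\pi_0+\mathrm{rad}\,\mathcal{E}_{\Q}$. A second use of Cramer's rule gives $f\in\mathcal{E}$ in this orthogonal with $0<|\epsilon(f)|\leq\exp\exp O(r)$. The element $g=f/\epsilon(f)$ is congruent to $\pi_0$ modulo the radical, so $(g-g^2)^n=0$. Then $1-(1-g^n)^n$ is an idempotent congruent to $\pi_0$, hence a projector for every $\ell$. Therefore $N_w$ divides $\epsilon(f)^{n^2}$.
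\end{proof}

\subsection{An equivariant logarithm}

For the rest of this section $\Gbf$ has connected centre. The group $\Zl^{\times}$ acts continuously on $\hR$ by $\psi_{\gamma}(e^y)=e^{\gamma y}$, and this action commutes with $W$. Let $I\subset\hR$ be the augmentation ideal, so that $I/I^2=Y\otimes\Zl$.

\begin{lem}\label{lem:log}
There is a $W$-equivariant linear map $\kappa:\mathfrak{h}\otimes\Zl\to I$ such that
\begin{enumerate}
\item $\psi_{\xi}\circ\kappa=\xi\kappa$ for all $\xi\in\mu_{\ell-1}\subset\Zl^{\times}$,
\item $\kappa(a_s)$ is a unit multiple of $e^{\alpha_s^{\vee}}-1$ for every simple reflection $s$.
\end{enumerate}
\end{lem}

\begin{proof}
We first construct, one component at a time, a $W$-equivariant map $\kappa_0$ such that $\kappa_0(a_s)$ has image $\alpha_s^{\vee}$ in $I/I^2$.

Take a component of type $A_{n-1}$. Since the centre is connected, some $y_1\in Y$ pairs to $1$ with the first simple root of this component and to $0$ with all other simple roots. Its orbit $y_1,\dots,y_n$ is permuted like the $x_i$, and $y_i-y_{i+1}=\alpha_i^{\vee}$. Put $\kappa_0(x_i)=e^{y_i}-1$.

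For any other component we choose an invariant form and a finite $W$-stable subset $\Omega$ of the $\ell$-adic coroot lattice. In types $B$, $C$ and $D$, the prime $\ell$ is odd and this lattice is $\Zl^n$. We take the standard form, and let $\Omega$ consist of the basis vectors and their negatives. In the exceptional types we take the short coroots, normalized to have square length $2$. In all cases the numbers $(x,\omega)$ lie in $\Zl$. By irreducibility,
$$\sum_{\omega\in\Omega}(x,\omega)\,\omega=bx ,$$
where $b=2$ in the classical types and $b=6,12,24,36,60$ in types $G_2,F_4,E_6,E_7,E_8$. So $b$ is a unit, and we put $\kappa_0(x)=b^{-1}\sum_{\omega}(x,\omega)(e^{\omega}-1)$.

Now let $\kappa=\frac{1}{\ell-1}\sum_{\xi}\xi^{-1}\psi_{\xi}\circ\kappa_0$. It satisfies (1) and agrees with $\kappa_0$ modulo $I^2$. The reflection $s$ acts trivially on $\hR/(e^{\alpha_s^{\vee}}-1)$. So $\kappa(a_s)=\kappa(\delta_s)-s\kappa(\delta_s)$ is divisible by $e^{\alpha_s^{\vee}}-1$. Comparing images in $I/I^2$ shows that the quotient has constant term $1$.
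\end{proof}

\subsection{Transport of endomorphisms}

Put $\hB=\hR\otimes_{\hR^{s_1}}\dots\otimes_{\hR^{s_r}}\hR$, with the diagonal action of the $\psi_{\gamma}$. Define $\hB^{(y)}$ in the same way as $B^{(y)}$. Extend $\kappa$ to a ring homomorphism $R\to\hR$.

\begin{prop}\label{prop:transport}
There is an idempotent $\hpi\in\End(\hB)[\frac1\ell]$ with the following properties:
\begin{enumerate}
\item $N_w\hpi$ lies in the ring $\End(\hB)$ of bimodule endomorphisms,
\item $\hpi$ commutes with $\psi_{\xi}$ for all $\xi\in\mu_{\ell-1}$,
\item $\hpi$ has rank $h_{y,w}(1)$ on $\hB^{(y)}$ for every $y$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:log}(2), the operator $f\mapsto(f-sf)/\kappa(a_s)$ maps $\hR$ to $\hR^s$, and it sends $\kappa(\delta_s)$ to $1$. So $1,\kappa(\delta_s)$ is a basis of $\hR$ over $\hR^s$. It follows that the natural map $B\otimes_R\hR\to\hB$ is an isomorphism of right $\hR$-modules. It identifies $B^{(y)}\otimes_R\hR$ with $\hB^{(y)}$.

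Take the reduced word and the projector $\pi$ which realize $e_{\ell}$, and put $\hpi=\pi\otimes1$. This map preserves each $\hB^{(y)}$ and has there the same trace as $\pi$ on $B^{(y)}$. This gives (3). On $\hB^{(y)}$ the left action of $\hR$ is a twist of the right action, so $\hpi$ commutes with it. As $\hB$ is torsion-free, $\hpi$ is a bimodule map, and (1) follows. By Lemma \ref{lem:log}(1), $\psi_{\xi}$ sends $b\otimes f$ to $\xi^{\deg b}\,b\otimes\psi_{\xi}(f)$. Since $\pi$ has degree zero, this gives (2).
\end{proof}

\section{Application to the conjecture of Dudas--Malle}

\subsection{Groups with connected centre}\label{sec:connected}

Assume that $\ell$ is good and that $\Gbf$ has connected centre. We use the following description of free monodromic tilting sheaves. It originates in \cite{BR22}. For the version over $\Zl$ and the compatibility with Frobenius, see \cite[\S1.1.2]{Et26}.

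\begin{thm}\label{thm:soergel}
There is a monoidal $\hR$-linear equivalence $\mathbb{V}$ from unipotent free monodromic tilting $\Zl$-sheaves to Soergel bimodules over $\hR$, with $\mathbb{V}(\hT_s)=\hR\otimes_{\hR^s}\hR$. It identifies the monoidal functor $\Frob_0^*$ with restriction of scalars along $\psi_{q_0}$.
\end{thm}

Under $\mathbb{V}$, the filtration by standard sheaves becomes the filtration by graphs of elements of $W$. So $\hE_y(\hT_{\us})$ and $\hB^{(y)}$ become isomorphic as $\End(\hB)$-modules over the fraction field of $\hR$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3) when the centre is connected]
Let $\us$ and $\hpi$ be as in Proposition \ref{prop:transport}. Put $T=T_{\us}$ and $P=\ch(T)$. For a suitable $\gamma=q_0^{\pm1}$, the automorphism $\psi_{\gamma}$ of $\hB$ defines a Weil structure on $\hT_{\us}$. It is a convolution of Weil structures on the $\hT_{s_i}$. Let $\phi$ be the induced Weil structure on $T$, scaled as in Lemma \ref{lem:BS}. We check the hypotheses of Proposition \ref{prop:char} for $\hpi$.

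\emph{Step 1: $\hpi$ commutes with $\Phi'$ and with the $\phi_y'$.} The ring $\End(\hB)$ acts on $P$, and by construction
$$\Phi f\Phi^{-1}=\psi_{\gamma}f\psi_{\gamma}^{-1}\quad\text{on }P,\qquad f\in\End(\hB).$$
The ring $\End(\hB)$ is a finite $\hR$-module, and $\hR$ acts on $P$ through a finite local $\Zl$-algebra. So the action of $\End(\hB)$ on $P$ is continuous. Iterate the identity $\ell^{n!}$ times and let $n$ grow. We obtain $\Phi'f\Phi'^{-1}=\psi_{\xi}f\psi_{\xi}^{-1}$, where $\xi\in\mu_{\ell-1}$ is congruent to $\gamma$ modulo $\ell$. Now apply Proposition \ref{prop:transport}(2) to $f=N_w\hpi$. The same argument works for $E_y(T)$ and $\phi_y$.

\emph{Step 2: each $\hpi(E_y(T)\otimes K)$ is split.} By Proposition \ref{prop:transport}(3), the trace of $\hpi$ on the free $\hR[\frac1\ell]$-module $\hE_y(\hT_{\us})[\frac1\ell]$ is the constant $h_{y,w}(1)$. By \eqref{eq:stalk}, every character of $S_y$ then has multiplicity $h_{y,w}(1)$ in $\hpi(E_y(T)\otimes K)$.

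By Lemma \ref{lem:BS} and \S\ref{sec:notation}, we have $[V_y(T)]\in\nu^r\N[\nu^{\pm2}]$. Since $\nu^{2m}=1$, the operator $\phi_y'^{\,m}$ is a scalar on $V_y(T)$. By Lemma \ref{lem:split}(1) it is a scalar on $E_y(T)$. So Lemma \ref{lem:split}(2) applies.

\emph{Step 3: the character.} By Step 2, the tilting sheaves $\hpi T^u$ and $T_w^K$ have stalks of the same dimensions. They are therefore isomorphic. As $\us$ is reduced, $T_w^K$ occurs only once in $T^u$. So the second part of Lemma \ref{lem:radical} applies to $\hpi$, and $[M_w]=1$ by our scaling of $\phi$. Passing to the limit along $j\ell^{n!}$ in that lemma gives
$$[\hpi V_y(T)]=\nu^{-|y|}h_{y,w}(\nu).$$
Proposition \ref{prop:char} now yields $[\hpi(P\otimes K)]=\tQ_w$.

\emph{Step 4: the lattice.} The module $P[\lambda]$ is a summand of $P$, so it is projective. By Step 1, $\hpi$ preserves $P[\lambda]\otimes K$. Put $L=\hpi P[\lambda]$. This is a $\Lambda G$-lattice, and its character is $\tQ_w[\lambda]$ by Step 3. Since $N_w\hpi$ preserves $P[\lambda]$, we have homomorphisms
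$$L\xrightarrow{\ N_w\ }P[\lambda]\xrightarrow{\ \hpi\ }L$$
whose composite is $N_w\cdot\mathrm{id}_L$. This proves (1) and (2). If $\ell\nmid N_w$, then $L$ is a summand of $P[\lambda]$, which proves (3).
\end{proof}

\subsection{The general case}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
It remains to prove (1) and (3) for arbitrary $\Gbf$. Embed $\Gbf$ in $\Gbf^+=(\Gbf\times\Tbf)/Z(\Gbf)$. This group has connected centre and is split by $\Frob_0$. We mark the objects attached to it with a $+$.

The torsor $Y_y^+$ is induced from $Y_y$ along $S_y\subset S_y^+$. By Lang's theorem, $S_y^+/S_y$ is the Sylow $\ell$-subgroup $A$ of $(\Gbf^+/\Gbf)^{\Frob}$. This group does not depend on $y$, and $\Frob_0$ acts trivially on it. We have
$$H^i_c(Y_y^+,K)=H^i_c(Y_y,K)\otimes_{KS_y}KS_y^+ .$$
The proof of Lemma \ref{lem:split}(1) shows that $KS_y^+$ is split, with component $KA$ for the trivial character. Hence $\trr_y^+$ restricts to $|A|\,\trr_y$ on $G$, and $\tQ_w^+$ restricts to $|A|\,\tQ_w$.

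Restriction preserves characters and projective characters. So the coefficients of $\tQ_w[\lambda]$ on the irreducible characters are nonnegative. If $\ell\nmid N_w$, so are its coefficients on the indecomposable projective characters. In both cases these coefficients are already known to be integers.
\end{proof}

\subsection{Simple modules which lift}

\begin{proof}[Proof of Corollary \ref{cor:lift}]
Keep the notation of \S\ref{sec:connected}. Let $P_D$ be the projective cover of $D$. Let $m_D\in\Z$ be its coefficient in $\tQ_w[\lambda]$, and let $n_D$ be its multiplicity in $P[\lambda]$.

We first bound these numbers. For a word $\us$ of length $r$, the unipotent part of $\ch(T_{\us})$ is a signed sum of $2^r$ Deligne--Lusztig characters, each of square norm at most $|W|$. So it has at most $4^r|W|$ constituents. Each indecomposable projective module in a unipotent block has a unipotent constituent \cite{GH91}. So $\ch(T_{\us})$ has at most $4^r|W|$ indecomposable summands. Every $T_x$ is a summand of $T_{\us}$ for a reduced word $\us$ for $x$. This bounds the multiplicities in $\ch(T_x)$, and also the elements $n_{x,w}$. Inverting the unitriangular system of Theorem \ref{thm:all}(1), we find a constant $C$, depending only on $W$, with $n_D\leq C$ and $|m_D|\leq C$. Put $M=2C\max_wN_w^2$.

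(1) Let $\widetilde{D}$ be the given lift and let $\ell^e$ be the $\ell$-part of $N_w$, so that $a>2e$. The endomorphism $f=\ell^e\hpi$ of $P[\lambda]$ satisfies $f^2=\ell^ef$. Its Hattori--Stallings trace lies in the free $\Lambda$-module $\Lambda G/[\Lambda G,\Lambda G]$, so it is determined by its values on ordinary characters. It is therefore $\ell^e$ times the Hattori--Stallings rank of the virtual projective module $\tQ_w[\lambda]$. Evaluating on $\widetilde{D}$ gives
$$\tr\big(f\ \big|\ \Hom(P[\lambda],\widetilde{D})\big)\equiv\ell^em_D\pmod{\ell^a}.$$
The module $\Hom(P[\lambda],\widetilde{D})$ is free of rank $n_D$ over $\Lambda/\ell^a$. Lift the matrix of $f$ to $\Lambda$. Each eigenvalue $x$ of the lift satisfies $x(x-\ell^e)\in\ell^a\Lambda$. So $x$ is congruent to $0$ or to $\ell^e$ modulo $\ell^{a-e}$. It follows that $m_D\equiv n'\pmod{\ell^{a-2e}}$ for some integer $n'$ with $0\leq n'\leq n_D$. As $\ell^{a-2e}>2C$, we get $m_D=n'\geq0$.

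(2) Let $D$ lie in a block with cyclic defect group of order $\ell^a$. It suffices to lift $D$ modulo $\ell^a$. Let $\rho$ be a non-exceptional end of the edge $D$ of the Brauer tree, with central idempotent $e_{\rho}$. Put
$$\widetilde{D}=e_{\rho}P_D/(P_D\cap e_{\rho}P_D).$$
This is a quotient of both $e_{\rho}P_D$ and $(1-e_{\rho})P_D$. The two ends of the edge $D$ have no other edge in common, so $\Hom(P_{D'},\widetilde{D})=0$ for all simple $D'\not\simeq D$.

The order $\End(P_D)$ is self-dual for the symmetrizing form induced from $\Lambda G$, and $\rho$ occurs once in $P_D$. So $\End(P_D)\cap Ke_{\rho}$ is generated by $(|G|/\rho(1))\,e_{\rho}$. Since $\rho$ has height zero, we get $\Hom(P_D,\widetilde{D})=\Lambda/\ell^a$. Hence $\widetilde{D}$ is free of rank $\dim D$ over $\Lambda/\ell^a$, and it lifts $D$.
\end{proof}

\subsection{A bad prime}

\begin{prop}\label{prop:Sp4}
Let $G=\mathrm{Sp}_4(q)$ with $q$ odd, let $\ell=2$, and let $s,t$ be the simple reflections. For one of the two elements $w=sts$ and $w=tst$, no character vanishing on the $2$-singular elements has unipotent part $Q_w[1]$.
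\end{prop}

\begin{proof}
All eigenvalues of Frobenius have the form $\pm q^i$, so they reduce to $1$, and $\nu=1$. Let $\theta$ be the cuspidal unipotent character. Let $\rho_1,\rho_2$ be the unipotent characters of degree $q(q^2+1)/2$. With a suitable numbering, the Deligne--Lusztig characters are
$$R_s=1-\St+\rho_1-\rho_2,\qquad R_t=1-\St-\rho_1+\rho_2,\qquad R_{w_0}=1+\St-\rho_1-\rho_2-2\theta .$$
All Kazhdan--Lusztig polynomials equal $1$, and $\sum_y(-1)^{|y|}R_y=8\,\St$. The elements not below $sts$ are $w_0$ and $tst$, and $tst$ is conjugate to $s$. Thus
$$Q_{sts}[1]=8\,\St+R_s-R_{w_0}=6\,\St+2\rho_1+2\theta,\qquad Q_{tst}[1]=6\,\St+2\rho_2+2\theta .$$
Let $\omega,\omega'$ be the Weil characters of degree $(q^2-1)/2$. By \cite{Wh90}, for one index $i$ we have
$$\omega+\omega'=\rho_i-1-\theta$$
on the elements of odd order. Choose $w$ such that $\rho_i$ does not occur in $Q_w[1]$. Any class function which vanishes on the $2$-singular elements and has unipotent part $Q_w[1]$ then has inner product $-2$ with $\omega+\omega'$. It cannot be a character.
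\end{proof}

\subsection{General linear groups}\label{sec:GL}

Let $G=\mathrm{GL}_n(q)$, for which every prime is good. Let $\chi^{\mu}$ be the irreducible characters of the Hecke algebra, labelled so that $\chi^{(n)}$ corresponds to the trivial character of $G$. The monomial characters $\varphi^{\eta}$ are defined by $\chi^{\mu}=\sum_{\eta}K_{\mu\eta}\varphi^{\eta}$, where the $K_{\mu\eta}$ are the Kostka numbers. Haiman conjectured that $\varphi^{\eta}(\uH_w)\in\N[v^{\pm1}]$ for all $\eta$ and $w$ \cite{Ha93}.

\begin{prop}
If Haiman's conjecture holds for $w$, then Conjecture \ref{conj} holds for $w$ and all $\ell\neq p$.
\end{prop}

\begin{proof}
Let $\rho_{\mu}$ be the unipotent character attached to $\chi^{\mu}$, and let $L_{\eta}$ be the split Levi subgroup of type $\eta$. By \cite[Theorem 3.8]{Lu84} and Young's rule,
$$Q_w=\sum_{\mu}\chi^{\mu}(\uH_w)\big|_{v=\nu}\,d(\rho_{\mu})=\sum_{\eta}\varphi^{\eta}(\uH_w)\big|_{v=\nu}\,R_{L_{\eta}}^G(\St).$$
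Each $R_{L_{\eta}}^G(\St)$ is the unipotent part of the Harish-Chandra induction of a Gelfand--Graev module, and this module is projective.
\end{proof}

\begin{rque}
McNulty has verified Haiman's conjecture by computer for $n\leq10$ \cite{Mc26}. This range includes $n=8$ and $\ell=2$, where the $\ell$-canonical basis differs from the Kazhdan--Lusztig basis \cite{Wi12}. So torsion in Schubert varieties does not by itself produce a counterexample to Conjecture \ref{conj}.
\end{rque}

\end{document}
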